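\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cir}[2]{\langle #1\mid #2\rangle}
\newcommand{\one}{\ensuremath{(\mathrm{i})}}
\newcommand{\two}{\ensuremath{(\mathrm{ii})}}
\numberwithin{equation}{section}

\begin{document}

\title{Flips and generic zonotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any two rhombus tilings of a zonogon are connected by flips. We show that this fails for the rhombohedral tilings of a three-dimensional zonotope whose generators are in general position. The same example gives a negative answer to the generalized Baues problem for generic projections of cubes to three-space, and a uniform realizable oriented matroid of corank three with disconnected extension space.
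\end{abstract}

\maketitle

\section{Introduction}

Let $V=(v_1,\dots,v_n)$ be a configuration of vectors spanning $\R^d$, and let $Z(V)=\sum_i[0,v_i]$ be its zonotope. The projection of the $n$-cube onto $Z(V)$ induces a family of subdivisions, the zonotopal tilings. The proper tilings, ordered by refinement, form the \emph{Baues poset}, and the tilings by parallelepipeds are the vertices of the \emph{flip graph}. By the theory of fiber polytopes of Billera--Sturmfels~\cite{BS}, the coherent tilings form a sphere of dimension $n-d-1$ in this poset. The generalized Baues problem of Billera--Kapranov--Sturmfels~\cite{BKS} asks whether the whole poset has the homotopy type of that sphere. See Reiner~\cite{Reiner} for a survey.

The answer is positive for $d\le 2$ by Sturmfels--Ziegler~\cite{SZ}. Liu~\cite{Liu1,Liu2} found zonotopes with $d=3$ whose flip graph and Baues poset are disconnected, using many parallel copies of the roots of type $A_3$. His examples depend on parallel and coplanar generators, so they leave open the case where $V$ is in \emph{general position}, meaning that any $d$ of the vectors form a basis. For $d=3$ this is the usual setting for rhombohedral tilings, and connectivity is the question of whether the flip dynamics used to model quasicrystals is ergodic; see Desoutter--Destainville~\cite{DD}. Our main result settles this case (see Theorem~\ref{thm:main}).

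\begin{theorem}\label{t:main}
There is a configuration $V$ of at most $19746$ rational vectors in general position in $\R^3$ such that the flip graph and the Baues poset of $Z(V)$ are both disconnected. Such configurations exist in every dimension $d\ge3$.
\end{theorem}

The Baues poset of $Z(V)$ is the extension space of the oriented matroid dual to $V$. Thus the extension space conjecture of \cite{SZ} fails for uniform realizable oriented matroids of corank three, and this corank is the least possible. Disconnected extension spaces were first found, for non-realizable oriented matroids, by Mn\"ev--Richter-Gebert~\cite{MRG}. For polytopes other than cubes, examples in general position are due to Rambau--Ziegler~\cite{RZ} and, for triangulations in dimension six, to Santos~\cite{Santos}.

Our construction starts from Liu's model. We take from \cite{Liu1,Liu2} the affine arrangement of type $A_3$, and the idea of resolving its triple lines so that the resolution of each is forced by three others. This forcing does not survive a perturbation of the directions. A triple line becomes a long thin pyramid, its one circuit becomes a different circuit for each transversal plane, and these can be flipped in turn starting from the far end. The new ingredient is a choice of perturbation that carries the forcing along the pyramids in the required direction, and that also freezes the order of the transversal planes involved.

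Some zonotopes in general position, such as the cyclic ones, do have connected flip graphs \cite{Ziegler}. The next result shows that disconnectedness is nevertheless typical, and that it can be very strong (see Theorem~\ref{thm:many}).

\begin{theorem}\label{t:many}
Fix $d\ge3$. There is a constant $\gamma>0$ such that, for all large $n$,
\begin{enumerate}
\item[\one] some zonotope with $n$ generators in general position in $\R^d$ has a flip graph with at least $2^{\gamma n^d}$ components; and
\item[\two] the zonotope generated by $n$ independent uniformly random unit vectors in $\R^d$ has a disconnected flip graph with probability at least $1-e^{-\gamma n}$.
\end{enumerate}
\end{theorem}

Part \one\ is optimal up to the value of $\gamma$, since the flip graph has $2^{O(n^d)}$ vertices \cite[\S7.4]{OM}.

Section~\ref{s:tilings} translates the problem into a statement about circuits and explains how to perturb a degenerate configuration. The example is constructed in Sections~\ref{s:config}--\ref{s:locking}, and both theorems are deduced in Section~\ref{s:proofs}.

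\section{Zonotopal tilings}\label{s:tilings}

\subsection{Conventions}
Let $V=(v_e)_{e\in E}$ be in general position in $\R^d$, with $|E|\ge d+2$. We identify $E$ with the standard basis of $\R^E$ and define $\pi\colon\R^E\to\R^d$ by $\pi(e)=v_e$. A \emph{tiling} of $Z(V)$ is a subdivision induced by $\pi$ from the faces of $[0,1]^E$. It is \emph{fine} if all tiles are parallelepipeds. The zonotope of $d+1$ of the vectors has two fine tilings, and a \emph{flip} replaces a translated copy of one by the other.

For $S\subseteq E$ put $D(S)=\ker(\pi)\cap\R^S$. A \emph{circuit} is a nonzero vector in $D(R)$ for some $R$ with $|R|=d+1$. Its support is all of $R$. We identify a circuit with its positive multiples. Note that $D(S)$ is a plane if $|S|=d+2$.

\begin{definition}
A \emph{signature} is a map $\sigma$ from circuits to $\{+,0,-\}$ with the following property. For each $S\subseteq E$ with $|S|=d+2$ there is a linear functional $h_S$ on $\R^S$ such that $\sigma(\lambda)=\sign h_S(\lambda)$ for all circuits $\lambda\in D(S)$. The signature is \emph{fine} if it is nowhere zero.
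\end{definition}

We order signatures pointwise, with $0<+$ and $0<-$. The Bohne--Dress theorem \cite{RGZ} identifies tilings with the one-element liftings of the oriented matroid of $V$, that is, with the extensions of its dual. Las Vergnas's theorem \cite[Theorem 7.1.8]{OM} characterizes extensions by their contractions of rank two. Together these give the following standard dictionary.

\begin{theorem}\label{thm:dictionary}
There is a bijection between the tilings of $Z(V)$ and the signatures of $V$, under which refining a tiling corresponds to increasing its signature. The trivial tiling corresponds to zero, and fine tilings correspond to fine signatures. A flip changes the signature on exactly one pair $\pm\lambda$ of circuits.
\end{theorem}

From now on we work only with signatures.

\subsection{Locked sets}
We say that a circuit $\lambda$ \emph{splits} into circuits $\mu$ and $\nu$ if $\mu,\nu$ are linearly independent, lie in a common $D(S)$ with $|S|=d+2$, and satisfy $\lambda=a\mu+b\nu$ with $a,b>0$. In this case a signature that is positive on $\mu$ and $\nu$ is positive on $\lambda$.

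\begin{definition}
A nonempty set $\C$ of circuits is \emph{locked} if every member of $\C$ splits into two members of $\C$. A \emph{lock} on $V$ is a locked set $\C$ together with a fine signature $\sigma$ that is positive on $\C$.
\end{definition}

\begin{lemma}\label{l:flip}
If $(\C,\sigma)$ is a lock, then every fine signature connected to $\sigma$ by flips is positive on $\C$. In particular, $\sigma$ and $-\sigma$ lie in different components of the flip graph.
\end{lemma}

\begin{proof}
Suppose that a flip changes the value of $\sigma$ on $\lambda\in\C$. Then it does not change the values on the two members of $\C$ into which $\lambda$ splits. So the new signature is positive on $\lambda$, a contradiction. Now use induction on the number of flips.
\end{proof}

\begin{lemma}\label{l:baues}
If $V$ has a lock, then some subconfiguration of $V$ has both a lock and a disconnected Baues poset.
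\end{lemma}

\begin{proof}
Let $(\C,\sigma)$ be a lock. Choose one splitting of each member of $\C$, and draw arrows from that member to its two parts. Let $\C_0$ be a strongly connected component of this digraph with no outgoing arrow, and let $E_0$ be the union of the supports of its members. Then $\C_0$ is locked. We restrict $V$ and $\sigma$ to $E_0$.

Let $\sigma'$ be a signature that is nonnegative on $\C_0$ and vanishes on some member. We claim that $\sigma'=0$. Vanishing propagates along arrows, so $\sigma'$ vanishes on all of $\C_0$. Call a set of at least $d+1$ elements \emph{null} if $\sigma'$ vanishes on every circuit supported in it. Suppose that $F$ and $B\cup\{e\}$ are null, where $B\subset F$, $|B|=d$ and $e\notin F$. For $f\in F\setminus B$, the signature vanishes on two independent circuits in the plane $D(B\cup\{e,f\})$, so $B\cup\{e,f\}$ is null. Exchanging one element at a time, we see that $B'\cup\{e\}$ is null for every $d$-subset $B'$ of $F$. Hence $F\cup\{e\}$ is null. The supports of two circuits joined by an arrow share $d$ elements, so $E_0$ is null, as claimed.

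It follows that the signatures positive on $\C_0$ form a set that is closed both upwards and downwards among the nonzero signatures. This set contains $\sigma$ and not $-\sigma$.
\end{proof}

\begin{lemma}\label{l:extend}
Let $V$ be in general position in $\R^d$.
\begin{enumerate}
\item[\one] A fine signature of $V$ extends to a fine signature of any larger configuration in general position in $\R^d$.
\item[\two] If $V$ has a lock, then so does some configuration of $|E|+1$ vectors in general position in $\R^{d+1}$, which is rational if $V$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
For \one, add one element $f$ at a time, and put $\sigma(\lambda)=\sign\lambda_f$ if $f\in\supp\lambda$. A $(d+2)$-set containing $f$ supports only one pair of circuits avoiding $f$. Choose a functional with the correct signs on this pair, and make its value on $f$ large.

For \two, let $(\C,\sigma)$ be a lock and write $E=\{1,\dots,n\}$. Put $v'_0=(0,1)$ and $v'_e=(v_e,t^e)$ for a large integer $t$. Since $\sum_e\lambda_et^e\ne0$ for every circuit $\lambda$ of $V$, the configuration $V'$ is in general position. Forgetting the coordinate $0$ is an isomorphism from the dependencies of $V'$ to those of $V$. It identifies the circuits of $V'$ that involve $0$ with the circuits of $V$, so $\C$ gives a locked set for $V'$. A circuit of $V'$ with support $R\subseteq E$ converges, after normalization, to a circuit of $V$ with support $R\setminus\{\max R\}$ as $t\to\infty$. In both cases define $\sigma'$ by the value of $\sigma$ on the associated circuit of $V$.

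Given a $(d+3)$-set $S'$, let $S=S'\setminus\{0\}$ if $0\in S'$, and $S=S'\setminus\{\max S'\}$ otherwise. The circuits of $V$ associated to circuits in $S'$ all lie in $D(S)$, and $h_S$ is nonzero on them. Thus $h_S$, extended by zero, induces $\sigma'$ on $S'$ when $t$ is large. So $\sigma'$ is a fine signature.
\end{proof}

\subsection{Perturbing a degenerate configuration}
Let $\pi_0\colon\R^E\to\R^d$ be any linear surjection, and write $D_0(S)=\ker(\pi_0)\cap\R^S$. Given a linear map $U\colon\R^E\to\R^d$, let $V_\eps$ be the configuration defined by $\pi_0+\eps U$. We always assume that any $d$ of the vectors $U(e)$ are independent. Then $V_\eps$ is in general position for small $\eps>0$. Each statement below holds for all sufficiently small $\eps$, and only finitely many instances are used.

Suppose that a $(d+1)$-set $R$ is \emph{spanning}, that is, $\pi_0(\R^R)=\R^d$. Then $D_0(R)$ is a line, and we call its nonzero vectors the \emph{cores} of $R$. By Cramer's rule, each core $c$ determines a circuit $c+O(\eps)$ of $V_\eps$ with support $R$. We denote this circuit by $\cir{c}{X}$, where $X=R\setminus\supp c$, or by $\langle c\rangle$ if $X$ is empty.

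\begin{lemma}\label{l:add}
Let $c,c_1,c_2$ be cores of three spanning $(d+1)$-subsets of a $(d+2)$-set $S$. If $c_1,c_2$ are independent and $c=c_1+c_2$, then the circuit determined by $c$ splits into those determined by $c_1$ and $c_2$.
\end{lemma}

\begin{proof}
The last two circuits form a basis of the plane $D(S)$, and the coordinates of the first circuit in this basis tend to $(1,1)$.
\end{proof}

Now fix a linear functional $x$ on $\R^E$. Call a $(d+1)$-set $R$ \emph{tight} if $x$ vanishes on $D_0(R)$. Equivalently, the affine hyperplanes $\{y: y\cdot\pi_0(e)=x(e)\}$, for $e\in R$, have a common point.

\begin{proposition}\label{p:patch}
Suppose that every tight set is spanning. Let $\xi$ assign a nonzero sign to each core of a tight set. Suppose that for each $(d+2)$-set $S$ there is a linear functional $\xi_S$ that has these signs on the cores of all tight subsets of $S$. Then, for $U$ in a nonempty Zariski open set and $\eps$ small, $V_\eps$ has a fine signature $\sigma$ with
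\[
\sigma\cir{c}{X}=\begin{cases}\sign x(c)&\text{if }x(c)\ne0,\\ \xi(c)&\text{if }x(c)=0.\end{cases}
\]
\end{proposition}

\begin{proof}
Let $R$ be a $(d+1)$-set that is not tight. The spaces $D_0(R)\cap\ker(x)$ and $\R^d/\pi_0(\R^R)$ have the same dimension, and for generic $U$ the map between them induced by $U$ is an isomorphism. A circuit $\lambda$ of $V_\eps$ supported on $R$ satisfies $U\lambda\in\pi_0(\R^R)$. So any limit $\lambda^0$ of such circuits of norm one, as $\eps\to0$, lies in $D_0(R)$ and satisfies $U\lambda^0\in\pi_0(\R^R)$. Hence $x(\lambda^0)\ne0$. By compactness there is $\delta>0$ such that $|x(\lambda)|\ge\delta\|\lambda\|$ for all small $\eps$ and all circuits $\lambda$ whose support is not tight.

Put $\sigma(\lambda)=\sign x(\lambda)$ for these circuits, and define $\sigma$ by $\xi$ on the others. Given $S$, choose $\eta>0$ with $\eta\|\xi_S\|<\delta$, and let $h_S=x+\eta\xi_S$. This functional has the correct sign on the circuits in $D(S)$ whose support is not tight. On a circuit with tight support and core $c$ it takes the value $\eta\xi_S(c)+O(\eps)$, which also has the correct sign.
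\end{proof}

\section{On perturbations of the root system $A_3$}

\subsection{The configuration}\label{s:config}
Identify $\R^3$ with $\{z\in\R^4:\sum z_i=0\}$, and let $\mathbf e_1,\dots,\mathbf e_4$ be the standard basis of $\R^4$. Put $N=1645$ and
\[
E=\{[ij,m] : 1\le i<j\le4,\ m\in\Z,\ |m|\le N\},
\]
so $|E|=19746$. In $\R^E$ we set $[ji,-m]=-[ij,m]$. When we list subsets of $E$, these two symbols denote the same element. Its \emph{type} is the edge $ij$ of the complete graph $K_4$. Define
\[
\pi_0[ij,m]=\mathbf e_i-\mathbf e_j,\qquad x[ij,m]=m .
\]
Thus $[ij,m]$ corresponds to the plane $y_i-y_j=m$ in $\R^4/\R(1,1,1,1)$. When integers $y_i,y_j$ have been specified, we abbreviate $[ij,y_i-y_j]$ to $[ij]$. A \emph{triangle} is a vector of the form $[ij,p]+[jk,q]+[ki,r]$.

Write $U=(u_1,u_2,u_3,u_4)$. If $\{i,j,k,l\}=\{1,2,3,4\}$, then the \emph{tilts} of $[ij,m]$ are the two numbers $u_k[ij,m]$ and $u_l[ij,m]$. They can be prescribed freely. To choose them, we give each symbol $[ij,m]$ with $i<j$ and $m\in\Z$ a \emph{label}, consisting of a pair of \emph{nominal tilts} and a sign $\chi[ij,m]=\pm1$.

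The types $12$ and $34$ are called \emph{main}. For these we put $\chi=1$, and we assign the nominal tilts according to $m$ modulo $9$, by a bijection from $\Z/9$ to
\[
\Lambda=\{(0,0),\ (\pm1,\pm2),\ (\pm2,\pm1)\},
\]
where the signs vary independently. An element with nominal tilts $(0,0)$ is called \emph{flat}. For the other four types the label lies in the eight-element set $\{\pm2\}^2\times\{\pm1\}$. It is given by a surjection from $\Z/8$ for the types $13$ and $24$, and from $\Z/11$ for the types $14$ and $23$. Reversing a symbol negates its nominal tilts and preserves $\chi$. Both sets of labels are closed under this operation.

\begin{lemma}\label{l:crt}
Let $\{i,j,k,l\}=\{1,2,3,4\}$, and fix integers $y_i,y_j,y_k$. As $y_l$ runs through $792$ consecutive integers, the labels of $[kl]$, $[jl]$ and $[li]$ take every combination of values allowed for their types.
\end{lemma}

\begin{proof}
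The three periods are $8$, $9$ and $11$ in some order, and these are pairwise coprime.
\end{proof}

We fix a rational map $U$ for which every tilt is within $1/10$ of its nominal value. We also require that $U$ be generic in the sense of Proposition~\ref{p:patch}, and that $u_l(c)\ne0$ whenever $c$ is a triangle or a nonzero difference $[ij,m]-[ij,m']$ whose types avoid $l$. A signed sum of at most three tilts then has the sign of its nominal value, provided that this value is nonzero. Finally, $\eps>0$ is a sufficiently small rational number.

\subsection{The tiling}
The sign rule in this subsection is a version of Liu's \cite{Liu1,Liu2}. The oriented $3$-cycles $(234)$, $(143)$, $(124)$ and $(132)$ span the cycle space of $K_4$. Up to scaling, the only linear relation among them is that their sum is zero. Let $\kappa$ be the alternating function on triples that takes the values $1,1,1,-1$ on them. For a triangle $t=[ij,p]+[jk,q]+[ki,r]$ with $x(t)=0$, put
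\[
\tau(t)=\kappa(ijk)\,\chi[ij,p]\,\chi[jk,q]\,\chi[ki,r].
\]
Then $\tau(-t)=-\tau(t)$. Each $y\in\Z^4$ determines four such triangles $t_1,\dots,t_4$, one for each of the four cycles; here we allow symbols with $|m|>N$. Every edge of $K_4$ lies on two of the cycles, so
\begin{equation}\label{e:parity}
t_1+t_2+t_3+t_4=0,\qquad \tau(t_1)\tau(t_2)\tau(t_3)\tau(t_4)=-1 .
\end{equation}
Call a triangle $t$ \emph{positive} if $x(t)>0$, or if $x(t)=0$ and $\tau(t)=1$.

\begin{proposition}\label{p:sigma}
There is a fine signature $\sigma$ of $V_\eps$ that is positive on every circuit $\cir{t}{X}$ whose core $t$ is a positive triangle.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{p:patch}. The four planes of a tight set have distinct types, and any four edges of $K_4$ form a connected spanning subgraph with exactly one cycle. So a tight set is spanning, its planes meet in a unique point, which is represented by some $y\in\Z^4$, and its cores are multiples of a $3$-cycle or a $4$-cycle.

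By \eqref{e:parity}, three of the signs $\tau(t_a)$ at $y$ equal some $s=\pm1$, and the fourth is $-s$. Let $\xi_y$ be the functional on the cycle space that takes the value $s$ on those three cycles and $-3s$ on the fourth. A $4$-cycle is a sum of two of the four cycles, so $\xi_y$ is nonzero on it. For a core $c$ of a tight set with point $y$, put $\xi(c)=\sign\xi_y(c)$. This is well defined, since a $4$-cycle determines its point, while $\xi=\tau$ on triangles.

Let $S$ have five elements. If all tight subsets of $S$ have the same point $y$, we extend $\xi_y$ to the edge space of $K_4$ and pull it back to obtain $\xi_S$. Suppose instead that $R$ and $R'$ are tight subsets with different points. The three planes of $R\cap R'$ then share a line, so they form a triangle $t$, and the remaining two planes of $S$ meet this line in different points. Any other $4$-subset of $S$ consists of these two planes and two planes of $t$, so it is not tight. The only cores that occur are therefore multiples of $t$, and a suitable $\xi_S$ exists.
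\end{proof}

\subsection{Frames and gaps}
In what follows, $(i,j,k,l)$ denotes an ordering of $\{1,2,3,4\}$ in which $ij$ and $kl$ are the main types. Once $y_k$ is given, we write
\[
Q_a=[kl,\,y_k-a],
\]
and we call the integer $a$ the \emph{position} of this element. Positions need not lie in $[0,N]$, but all elements mentioned are required to lie in $E$. This is automatic when $y_k,a\in[0,N]$. For $a\ne b$ put
\[
g_{ab}=\sign(b-a)\,(Q_a-Q_b).
\]
The following lemma describes how a circuit moves along a perturbed line.

\begin{lemma}\label{l:slide}
Let $\Sigma$ be a set of three elements whose types avoid $l$ and are not all equal. Let $c$ span the line $D_0(\Sigma)$, let $e\in\supp c$, and suppose that $u_l(c)(b-a)>0$. Then the circuit on $\Sigma\cup\{Q_a\}$ with core $c$ splits into the circuit on $\Sigma\cup\{Q_b\}$ with core $c$ and the circuit $\cir{g_{ab}}{\Sigma\setminus\{e\}}$.
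\end{lemma}

\begin{proof}
Let $\lambda=c+O(\eps)$ and $\mu=c+O(\eps)$ be the first two circuits. The $l$th coordinate of the equation $(\pi_0+\eps U)\lambda=0$ shows that the coefficient of $Q_a$ in $\lambda$ is $\eps u_l(c)+O(\eps^2)$. This has the sign of $b-a$. The ratio $\lambda_e/\mu_e$ is positive, and $\nu=\lambda-(\lambda_e/\mu_e)\mu$ is a dependency on $(\Sigma\setminus\{e\})\cup\{Q_a,Q_b\}$ with the same coefficient of $Q_a$ as $\lambda$. The two elements of $\Sigma\setminus\{e\}$ have different types, so this set is spanning, with core $g_{ab}$. Hence $\nu$ is a positive multiple of $\cir{g_{ab}}{\Sigma\setminus\{e\}}$.
\end{proof}

A position is \emph{central} if it lies in the interval $[793,852]$, which is symmetric about $N/2$. For an integer $a$ we put $\iota(a)=\sign(N/2-a)\in\{\pm1\}$.

\begin{definition}
A \emph{frame} consists of an ordering $(i,j,k,l)$, integers $y_i,y_j,y_k\in[0,N]$, an element $P=[ij,p]$ and a position $a$, such that the triangle
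\[
t=P+[jk]+[ki]
\]
is positive. Its \emph{circuit} is $\cir{t}{Q_a}$, and its \emph{direction} is $\theta=\sign u_l(t)$. The frame is \emph{free} if $Q_a$ is flat and $a$ is central. It is \emph{inward} if $\theta=\iota(a)$.
\end{definition}

Let $\C$ be the smallest set of circuits that contains the circuits of all free frames and all inward frames, and that contains every circuit which splits into two of its members. This set is nonempty, and $\sigma$ is positive on it by Proposition~\ref{p:sigma}. We will show that $\C$ is locked.

We first deal with the extra circuits produced by Lemma~\ref{l:slide}. Fix an ordering $(i,j,k,l)$ and integers $y_j,y_k\in[0,N]$, and write $P_s=[ji,\,y_j-s]$. Define the \emph{gap circuits}
\begin{align*}
G(a,b;s)&=\cir{g_{ab}}{[jk],\,P_s},\\
G'(s,s';a)&=\cir{\sign(s'-s)(P_s-P_{s'})}{[jk],\,Q_a}.
\end{align*}
Reversing the ordering exchanges $G$ and $G'$, so the next lemma applies to both.

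\begin{lemma}\label{l:central}
Suppose that $P_s$ is flat, that $s$ is central, and that some integer in $[0,N]$ lies strictly between $a$ and $b$. Then $G(a,b;s)\in\C$.
\end{lemma}

\begin{proof}
We may assume that $a<b$. Choose an integer $y_l\in[0,N]$ with $a<y_l<b$, and put
\[
t_1=Q_a+[lj]+[jk],\qquad t_2=-Q_b+[kj]+[jl].
\]
Then $x(t_1)=y_l-a>0$ and $x(t_2)=b-y_l>0$. So $\cir{t_1}{P_s}$ and $\cir{t_2}{P_s}$ are circuits of free frames, with orderings $(k,l,j,i)$ and $(l,k,j,i)$. Since $g_{ab}=t_1+t_2$, the result follows from Lemma~\ref{l:add} applied to $\{Q_a,Q_b,[jk],[jl],P_s\}$.
\end{proof}

Call a pair of positions $(a,b)$ \emph{wide} if $|a-b|\ge2$ and there is a central position $a_0$ weakly between $a$ and $b$ such that $Q_{a_0}$ is flat and neither $|a-a_0|$ nor $|b-a_0|$ equals $1$.

\begin{lemma}\label{l:gap}
If $(a,b)$ is wide and $\sign u_i(g_{ab})=\iota(s)$, then $G(a,b;s)\in\C$.
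\end{lemma}

\begin{proof}
Choose $s'$ such that $P_{s'}$ is flat, taking $s'\in[824,832]$ if $s<N/2$ and $s'\in[813,821]$ otherwise. Then $s'$ is central and $\iota(s)(s'-s)\ge2$. Apply Lemma~\ref{l:slide} to $\Sigma=\{Q_a,Q_b,[jk]\}$, with $i$ in the role of $l$. For either choice of $a^*\in\{a,b\}$, it shows that $G(a,b;s)$ splits into $G(a,b;s')$ and $G'(s,s';a^*)$. The first of these is in $\C$ by Lemma~\ref{l:central}. It remains to show that the second is in $\C$ for some choice of $a^*$.

Let $a_0$ be as in the definition of a wide pair. Lemma~\ref{l:central} gives $G'(s,s';a_0)\in\C$, so we are done if $a_0\in\{a,b\}$. Otherwise $a$ and $b$ lie on opposite sides of $a_0$. Let $c$ be the core of $G'(s,s';a_0)$. Since $u_l(c)\neq0$, we can choose $a^*$ with $u_l(c)(a_0-a^*)>0$. By Lemma~\ref{l:slide}, applied to $\{P_s,P_{s'},[jk]\}$ with $e=P_s$, the circuit $G'(s,s';a^*)$ splits into $G'(s,s';a_0)$ and $G(a^*,a_0;s')$. The last circuit is also in $\C$ by Lemma~\ref{l:central}.
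\end{proof}

\subsection{The locked set}\label{s:locking}
Fix a frame, with triangle $t=P+[jk]+[ki]$ and direction $\theta$. The element $P=[ij,p]$ has one position relative to $y_j$ and another relative to $y_i$. These are $s_i=y_j+p$ and $s_j=y_i-p$, since
\[
P=-[ji,\,y_j-s_i]=[ij,\,y_i-s_j].
\]
Put $\rho_i=\iota(s_i)$ and $\rho_j=\iota(s_j)$. For a position $b$, let $w(b)\in\Lambda$ be the nominal value of the pair
\[
\bigl(\theta\rho_i\,u_i(Q_b),\ \theta\rho_j\,u_j(Q_b)\bigr).
\]
On any nine consecutive positions in $[0,N]$, the function $w$ takes every value in $\Lambda$.

\begin{lemma}\label{l:move}
Let $(b,b')$ be a wide pair with $\theta(b'-b)>0$. Suppose that $w(b')$ is smaller than $w(b)$ in at least one coordinate. Then $\cir{t}{Q_b}$ splits into $\cir{t}{Q_{b'}}$ and a member of $\C$.
\end{lemma}

\begin{proof}
We have $g_{bb'}=\theta(Q_b-Q_{b'})$. If the first coordinate decreases, then $\sign u_i(g_{bb'})=\rho_i$. Apply Lemma~\ref{l:slide} to the support of $t$ with $e=[ki]$. The extra circuit is $G(b,b';s_i)$, which lies in $\C$ by Lemma~\ref{l:gap}. If the second coordinate decreases, take $e=[jk]$ and use Lemma~\ref{l:gap} with $i$ and $j$ exchanged.
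\end{proof}

\begin{proposition}\label{p:lock}
The pair $(\C,\sigma)$ is a lock on $V_\eps$.
\end{proposition}

\begin{proof}
By the definition of $\C$, it is enough to show that the circuit $\cir{t}{Q_a}$ of every inward frame and every free frame splits into two members of $\C$.

Suppose first that the frame is inward. We treat the case $\theta=1$, so that $a\le822$; for $\theta=-1$, reflect the intervals below in $N/2$. Every point of $\Lambda$ has a coordinate that is at least $-1$. Hence one of $(-2,1)$ and $(1,-2)$ is smaller than $w(a)$ in some coordinate. Choose $b\in[834,842]$ with $w(b)$ equal to this point. Choose $a_0\in[824,832]$ and $b'\in[844,852]$ such that $Q_{a_0}$ and $Q_{b'}$ are flat. The positions $a_0$ and $b'$ show that $(a,b)$ and $(b,b')$ are wide, and $w(b')=(0,0)$ is smaller than $w(b)$ in one coordinate. Now $\cir{t}{Q_{b'}}$ is the circuit of a free frame. Two applications of Lemma~\ref{l:move} show that $\cir{t}{Q_b}\in\C$, and then that $\cir{t}{Q_a}$ splits into two members of $\C$.

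Suppose now that the frame is free. We will choose $y_l$ in $[854,1645]$ if $\theta=1$, and in $[0,791]$ if $\theta=-1$. Each interval contains $792$ integers. For any such choice the pair $(a,y_l)$ is wide, $\theta(y_l-a)>0$, and $Q_{y_l}=[kl]$. Consider the triangles
\[
t_i=[kl]+[lj]+[jk],\qquad t_j=[lk]+[ki]+[il],\qquad t_k=P+[jl]+[li],
\]
each indexed by the vertex that it avoids. They satisfy $t=t_i+t_j+t_k$ and $x(t_i)=x(t_j)=0$. By Lemma~\ref{l:crt} we can choose $y_l$ so that the nominal tilts satisfy
\begin{gather*}
u_i[kl]=\rho_i,\qquad u_j[kl]=-2\rho_j,\\
u_i[jl]=u_i[jk],\qquad u_j[li]=u_j[ki],\qquad u_k[jl]=u_k[li]=2\iota(y_k),
\end{gather*}
and so that the signs $\chi[jl]$ and $\chi[li]$ give $\tau(t_i)=\tau(t_j)=1$.

The triangles $t_i$ and $t_j$ are then positive. If $x(t)>0$, then $x(t_k)>0$. If $x(t)=0$, then $-t,t_i,t_j,t_k$ are the four triangles in \eqref{e:parity}, up to order and a common sign, and $\tau(-t)=-1$ forces $\tau(t_k)=1$. So $t_k$ is positive in both cases.

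The nominal values of $u_i(t_i)$ and $u_j(t_j)$ are $\rho_i$ and $2\rho_j$. The nominal value of $u_k(t_k)$ differs from $4\iota(y_k)$ by at most $2$. It follows that
\[
\cir{t_i}{P},\qquad\cir{t_j}{P},\qquad\cir{t_k}{[kl]}
\]
are circuits of inward frames. Their orderings are $(k,l,j,i)$, $(l,k,i,j)$ and $(i,j,l,k)$, and their positions are $s_i$, $s_j$ and $y_k$, respectively. In particular, all three lie in $\C$.

Let $q=t_i+t_k=P+[jk]+[kl]+[li]$. By Lemma~\ref{l:add}, applied to $\{P,[jk],[kl],[li],[jl]\}$, the circuit $\langle q\rangle$ splits into $\cir{t_i}{P}$ and $\cir{t_k}{[kl]}$. By the same lemma applied to $\{P,[jk],[kl],[li],[ki]\}$, the circuit $\cir{t}{[kl]}$ splits into $\langle q\rangle$ and $\cir{t_j}{P}$. Thus $\cir{t}{Q_{y_l}}\in\C$. Finally, $w(a)=(0,0)$, while $w(y_l)=\theta\cdot(1,-2)$ has a negative coordinate. Lemma~\ref{l:move} now shows that $\cir{t}{Q_a}$ splits into two members of $\C$.
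\end{proof}

\subsection{Proof of the main theorems}\label{s:proofs}
It remains to combine Proposition~\ref{p:lock} with the results of Section~\ref{s:tilings}.

\begin{theorem}\label{thm:main}
For each $d\ge3$ there is a configuration $V$ of at most $19743+d$ rational vectors in general position in $\R^d$ that has a lock, and for which the flip graph and the Baues poset of $Z(V)$ are disconnected.
\end{theorem}

\begin{proof}
Proposition~\ref{p:lock} gives a lock on $19746$ rational vectors in general position in $\R^3$. Apply Lemma~\ref{l:extend}\,\two\ a total of $d-3$ times, and then pass to the subconfiguration given by Lemma~\ref{l:baues}. Its flip graph is disconnected by Lemma~\ref{l:flip}.
\end{proof}

Since the generators of this example are in general position, its tilings can be inserted independently at many points of a grid.

\begin{theorem}\label{thm:many}
Fix $d\ge3$. There is $\gamma>0$ such that the following hold for all large $n$.
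\begin{enumerate}
\item[\one] Some configuration of $n$ vectors in general position in $\R^d$ has a flip graph with at least $2^{\gamma n^d}$ components.
\item[\two] The flip graph for $n$ independent uniformly random unit vectors in $\R^d$ is disconnected with probability at least $1-e^{-\gamma n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V=(v_e)_{e\in E}$ be a configuration as in Theorem~\ref{thm:main}, with lock $(\C,\sigma)$. Rescaling the vectors by positive numbers does not affect the existence of a lock.

For \one, assume that the $v_e$ are integral, and let $L$ be their largest $\ell_1$-norm. For a positive integer $M$, put
\[
E'=\{(e,m): e\in E,\ m\in\Z,\ |m|\le LM\},
\]
and define $\pi_0(e,m)=v_e$ and $x(e,m)=m$. The elements of a tight set have distinct first entries. So a tight set is spanning, its hyperplanes meet in a unique point $z$, and each of its cores $c$ projects to a circuit $\bar c$ of $V$. Let $\omega\colon\R^d\to\{\pm1\}$ be any function that equals $1$ outside $\Gamma=\{1,\dots,M\}^d$, and put $\xi(c)=\omega(z)\sigma(\bar c)$. Two tight subsets of a $(d+2)$-set share $d$ elements, so they have the same point $z$ and their union injects into $E$. Since $\sigma$ is a signature, Proposition~\ref{p:patch} applies. We obtain fine signatures $\sigma_\omega$, all on the same configuration in general position.

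For $z\in\Gamma$, the elements $(e,\,z\cdot v_e)$ form a perturbed copy of $V$. By Lemma~\ref{l:add} the corresponding copy $\C_z$ of $\C$ is locked, and $\sigma_\omega$ is positive on the locked set $\omega(z)\C_z$. By Lemma~\ref{l:flip}, the $2^{M^d}$ signatures $\sigma_\omega$ lie in different components. This remains true if we add further vectors and extend the signatures by Lemma~\ref{l:extend}\,\one. As $|E'|=O(M)$, part \one\ follows.

For \two, note that the circuits of a configuration in general position vary continuously with it. Splittings, and the signs of the functionals $h_S$ defining a fine signature, therefore persist under small perturbations. So there are disjoint spherical caps around the points $v_e/\|v_e\|$ such that any choice of one vector from each cap has a lock. The random vectors are almost surely in general position, and the probability that they miss one of the caps is exponentially small in $n$. If they meet every cap, then the flip graph is disconnected by Lemmas~\ref{l:extend}\,\one\ and~\ref{l:flip}.
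\end{proof}

\begin{remark}
No linear functional on $\R^E$ is positive on a locked set $\C$. Otherwise $\C$ would generate a pointed polyhedral cone, and a member on an extreme ray could not split. Thus, if $(\C,\sigma)$ is a lock, the component of $\sigma$ in the flip graph contains no coherent tiling. We have made no attempt to minimize the number of generators.
\end{remark}

\end{document}
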